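# A First-Order Characterization of Fefferman-Type Almost Grassmann Structures

Claude

*Autonomous unpublished manuscript*

## Abstract

Guo associated almost Grassmann structures of type $(2,n+1)$ to path geometries and to almost Grassmann structures of type $(2,n)$, and characterized the results by conditions on tractors and on the Cartan curvature. We characterize both classes by two first-order equations and a linear condition on the torsion, with no condition on the curvature. The first characterization covers all generalized path geometries, including the non-involutive ones in dimension five, where we also determine exactly when the construction is normal. The second holds for every type $(p,q)$ with $p,q\ge2$. We then prove that the torsion condition cannot be omitted. For $n\geq2$, the Fefferman space of every path geometry admits local deformations which keep its parallel tractors and are nowhere Fefferman spaces of path geometries. In particular, the analog of the holonomy characterization of classical Fefferman spaces is false.

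## 1 Introduction

Assume that $(\tilde M,\tilde E,\tilde F)$ is an almost Grassmann structure of type $(p,q+1)$, where $p\ge2$ and $q\ge1$. Thus $\tilde E$ and $\tilde F$ are vector bundles of ranks $p$ and $q+1$ with isomorphisms $T\tilde M\cong\tilde E^*\otimes\tilde F$ and $\wedge^p\tilde E^*\cong\wedge^{q+1}\tilde F$. Its Weyl connections are the compatible connections with totally trace-free torsion. They all have the same torsion $\tau$.

A generalized path geometry $(M^{2n+1},E,V)$ consists of distributions of ranks $1$ and $n$ such that $[V,V]\subseteq E\oplus V$ and the Lie bracket induces an isomorphism $E\otimes V\to TM/(E\oplus V)$. It is a path geometry if $V$ is involutive, which is automatic for $n\ne2$.

Building on work of Crampin and Saunders [6], Guo [8] defined the Fefferman space of a path geometry, an almost Grassmann structure of type $(2,n+1)$. By [8, Theorem 17], these spaces are locally characterized by two groups of conditions.

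- There are a parallel tractor $\mu$ and a parallel cotractor $\nu$ with $\nu(\mu)=1$, whose projections $\eta\in\Gamma(\tilde F)$ and $\varphi\in\Gamma(\tilde E^*)$ vanish nowhere.
- The Cartan curvature is annihilated by $\varphi\otimes\eta$ and maps $(\varphi\otimes\tilde F)\times(\tilde E^*\otimes\eta)$ into the nilradical, and $\varphi\otimes\tilde F$ is involutive.

In terms of a Weyl connection this becomes a list of eight conditions [8, Corollary 19]. A similar description of the Fefferman spaces of almost Grassmann structures of type $(2,n)$ is given in [8, Theorem 27].

We replace these conditions by first-order ones. Consider the first Bernstein–Gelfand–Gelfand equations
$$\nabla_{u\otimes f}\,\varphi=\alpha(f)\,u,\qquad \nabla_{u\otimes f}\,\eta=\beta(u)\,f\qquad(u\in\tilde E^*,\ f\in\tilde F),\tag{1}$$
where $\nabla$ is a Weyl connection, $\alpha\in\Gamma(\tilde F^*)$ and $\beta\in\Gamma(\tilde E)$. We call nowhere vanishing solutions $(\varphi,\eta)$ a *nondegenerate pair* if the function
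$$\lambda=\alpha(\eta)-\beta(\varphi)$$
has no zeros, and we put $K=\varphi\otimes\eta$. We prove that a structure is locally a Fefferman space if and only if it locally carries a nondegenerate pair with the following property.

| Underlying geometry | Condition | Result |
|---|---|---|
| path geometry | $\tau(K,\cdot)=0$ and $\varphi\otimes\tilde F$ involutive; equivalently, $\tau(\varphi\otimes\tilde F,\cdot)=0$ | Theorem 8 |
| $5$-dimensional generalized path geometry | $\tau(K,\cdot)=0$ | Theorem 8 |
| almost Grassmann structure of type $(p,q)$, $p,q\ge2$ | $\tau(\tilde E^*\otimes\eta,\cdot)=0$ | Theorem 11 |

In particular, the conditions in [8, Corollary 19] on the harmonic curvature, on the Weyl tensor and on the quadratic expression $tr(\iota_\tau\tau)$ all follow from the others.

The non-involutive geometries in the second row occur, for instance, as twistor spaces of conformal $4$-manifolds [1]. They are excluded in [8] and in the recent work [4]. We show in Theorem 9 that the construction is normal for such a geometry exactly when the product of its two torsions vanishes.

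For CR structures, Čap and Gover [3] and Leitner [10] proved that the conformal holonomy alone characterizes Fefferman spaces. The analogous statement here would be that the first group of conditions above implies the second. By [8, Theorems 17 and 20], this is true in the torsion-free case and hence for $n=1$. We prove in Theorem 13 that it is false for every $n\ge2$, and that counterexamples occur arbitrarily close to every Fefferman space. Together with Corollary 14, this shows that neither condition in the first row can be dropped, even if the tractors are assumed parallel. We do not classify all structures with such parallel tractors. Perturbations of Fefferman spaces in the CR setting have been studied by Taghavi-Chabert [11].

From [8] we take the two constructions, the reduction of the Cartan bundle by a pair of tractors, and a correspondence space theorem which goes back to Hammerl, Sagerschnig, Šilhan, Taghavi-Chabert and Žádník [9]. Our departure from [8] is to normalize only the torsion of the reduced Cartan connection. The Bianchi identity then supplies the curvature conditions needed to descend (Proposition 5) and to compare with the normal connection (Lemma 7).

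## 2 Some Parabolic Background

**Convention 1** Let $G=SL(p+q,\mathbb R)$ and put $o=p$. We use the index ranges
$$A,B,C,D\in\{1,\dots,p\},\qquad a,b,c,d\in\{p,\dots,p+q\},\qquad i,j,k,l\in\{p+1,\dots,p+q\},$$
so that $o$ belongs to the first two ranges. Repeated indices other than $o$ are summed.

Let $P\subseteq G$ be the stabilizer of $\mathbb R^p$. Let $Q\subseteq P$ consist of the elements which preserve $\mathbb R^{p-1}$ and satisfy $g^o_o>0$, and let $H\subseteq Q$ be defined by $g^o_o=1$. The gradings of $\mathfrak g$ determined by $P$ and $Q$ are $\mathfrak p_{-1}\oplus\mathfrak p_0\oplus\mathfrak p_1$ and $\mathfrak q_{-2}\oplus\dots\oplus\mathfrak q_2$, and $\mathfrak q^1=\mathfrak q_1\oplus\mathfrak q_2$. Then
$$\mathfrak q_2\subseteq\mathfrak p_1\subseteq\mathfrak q^1\subseteq\mathfrak h=\{X\in\mathfrak g: X^a_A=0\text{ for all }a,A\}.$$
The basis of $\mathfrak g/\mathfrak h$ dual to these entries is also written $X^A_a$, with the capital index up.

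Let $\mathbb R^{p+q+1}$ have the basis $(u_A,f_a)$ with dual basis $(u^A,f^a)$. Let $\tilde P\subseteq\tilde G=SL(p+q+1,\mathbb R)$ be the stabilizer of the span of the $u_A$. As in [8, (19)], we identify $G$ with the joint stabilizer of $\mu_0=-f_o$ and $\nu_0=u^o-f^o$. The inclusion of Lie algebras is
$$X\mapsto\begin{pmatrix}X^A_B&0&X^A_j\\ X^a_B&0&X^a_j\end{pmatrix},\tag{2}$$
where the columns correspond to $u_B,f_o,f_j$. We have $H=G\cap\tilde P$.

A Cartan geometry $(\mathcal G\to\tilde M,\omega)$ of type $(G,H)$ extends to one of type $(\tilde G,\tilde P)$. It therefore induces an almost Grassmann structure of type $(p,q+1)$, in which $X^A_a$ corresponds to $u^A\otimes f_a$. This structure depends only on $\omega$ modulo $\mathfrak h$. It comes with the *canonical pair* $\varphi=u^o$, $\eta=-f_o$, for which $K=-X^o_o$.

For $p=2$ and $q=n$, a generalized path geometry locally determines a regular normal Cartan geometry of type $(G,Q)$. For $p,q\ge2$, an almost Grassmann structure of type $(p,q)$ determines a normal Cartan geometry of type $(G,P)$. In both cases the *Fefferman space* is $\mathcal G/H$ with its induced structure. The construction is called normal if the extended Cartan connection is normal.

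The curvature $\kappa=d\omega+\omega\wedge\omega$ satisfies the Bianchi identity
$$\sum_{\rm cyclic}\Big(X\cdot\kappa(Y,Z)+[X,\kappa(Y,Z)]-\kappa([X,Y],Z)+\kappa(\kappa(X,Y),Z)\Big)=0\tag{3}$$
for $X,Y,Z\in\mathfrak g$, where $X\cdot$ is the derivative along $\omega^{-1}(X)$.

**Definition 2** A Cartan connection of type $(G,H)$ is *admissible* if its torsion $(\kappa^a_A)$ is totally trace-free, i.e., if
$$R^C_D(X)=\kappa^b_D(X,X^C_b)\qquad\text{and}\qquad S^c_d(X)=\kappa^c_B(X,X^B_d)$$
vanish for all $X$.

We use the following known results.

**(F1)** [5, Subsections 3.1.11 and 4.1.3] Let $\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ be the grading of $\mathfrak{sl}(r+s,\mathbb R)$ with blocks of sizes $r,s\ge2$, and let $\psi:\mathfrak g_{-1}\to\mathfrak g_0$ be linear. If $(X,Y)\mapsto[X,\psi Y]-[Y,\psi X]$ is totally trace-free, then $\psi=\operatorname{ad}\Upsilon$ for a unique $\Upsilon\in\mathfrak g_1$.

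**(F2)** [5, 3.1.13] If a regular parabolic geometry has $\partial^*\kappa$ of homogeneity $\ge\ell\ge1$, then its Cartan connection differs from a normal one by a form of homogeneity $\ge\ell$.

**(F3)** [8, Proposition 3] Let $H\subseteq L\subseteq G$ be closed and let $\mathfrak n\subseteq\mathfrak g$ be an $L$-submodule. Let $\omega$ be of type $(G,H)$ with $\kappa(\mathfrak l,\mathfrak l)=0$ and $\kappa(\mathfrak l,\mathfrak g)\subseteq\mathfrak n$. Then $\mathcal G$ is locally isomorphic, as an $H$-bundle, to an open part of a Cartan geometry of type $(G,L)$ whose Cartan connection differs from $\omega$ by a horizontal $\mathfrak n$-valued form.

**(F4)** [7]; see also the proof of [8, Corollary 19]. In type $(2,m)$ with $m\ge3$, put
$$tr(\iota_\tau\tau)(X,Y)=\operatorname{tr}\big(\tau(X,\cdot)\circ\tau(Y,\cdot)\big).$$
A solution $\varphi$ of (1) is the projection of a parallel cotractor if and only if $\varphi\otimes\tilde F$ annihilates this tensor. A solution $\eta$ is the projection of a parallel tractor if and only if $\tilde E^*\otimes\eta$ annihilates it.

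Finally, a change of Weyl connection by a one-form $\Upsilon$ adds $\Upsilon(\varphi\otimes\cdot)$ to $\alpha$ and $\Upsilon(\cdot\otimes\eta)$ to $\beta$. Hence the equations (1) and the function $\lambda$ do not depend on the Weyl connection.

## 3 A Descent Theorem for Nondegenerate Pairs

**Lemma 3** *Let $(\varphi,\eta)$ be a nondegenerate pair. Then $K$ is an infinitesimal automorphism if and only if $\tau(K,\cdot)=0$. In this case $\lambda$ is locally constant.*

**Proof** By (1),
$$\nabla_{u\otimes f}K=\beta(u)\,\varphi\otimes f+\alpha(f)\,u\otimes\eta,$$
so the endomorphism $\nabla K$ has the form $\Phi\otimes1+1\otimes\Psi$. Since $[K,Y]=\nabla_KY-\nabla_YK-\tau(K,Y)$, the field $K$ is an infinitesimal automorphism if and only if $\tau(K,\cdot)$ has this form too. Both partial traces of $\tau(K,\cdot)$ vanish, so this happens only if it is zero.

Assume that this is the case and put $r=p+q+1$. The Lie derivatives on $\tilde E^*$ and $\tilde F$ compatible with both defining isomorphisms are
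$$\mathcal L_Ku=\nabla_Ku-\beta(u)\varphi-\tfrac\lambda r u,\qquad \mathcal L_Kf=\nabla_Kf-\alpha(f)\eta+\tfrac\lambda r f.$$
Hence $\mathcal L_K\eta=-(1-\frac1r)\lambda\eta$. Automorphisms preserve the solutions of (1), so $\lambda\eta$ is a solution. Consequently $d\lambda(u\otimes f)\,\eta$ is a multiple of $f$ for all $u$ and $f$. Since $\tilde F$ has rank at least two, $d\lambda=0$. □

Whenever $\tau(K,\cdot)=0$, we may therefore rescale $\eta$ by a constant so that $\lambda=1$.

**Lemma 4**

*(i) Every nondegenerate pair with $\lambda=1$ is the canonical pair of an admissible Cartan geometry of type $(G,H)$ inducing the given structure. For this geometry $\kappa^a_A=\tau^a_A$.*

*(ii) Let $\omega$ be any Cartan connection of type $(G,H)$. Assume that all traces in Definition 2 vanish, except possibly the components $S^o_j(X^C_k)$ and, if $p=2$, the components $R^1_o(X^1_k)$. Then the canonical pair is nondegenerate with $\lambda=1$. In a local section of $\mathcal G$,*
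$$\tau^a_A=\kappa^a_A+\delta^a_o\,\chi_j\wedge\omega^j_A+\delta^o_A\,\omega^a_1\wedge\chi,\tag{4}$$
*where the $\chi_j$ are combinations of the $\omega^k_C$, and $\chi$ is a combination of the $\omega^k_1$ which vanishes if $R=0$.*

**Proof** (i) Let $(\tilde{\mathcal G},\tilde\omega)$ be the normal Cartan geometry of the structure. A Weyl connection splits the standard tractor bundle as $\tilde E\oplus\tilde F$. Put $\mu=(-\beta,\eta)$ and $\nu=(\varphi,\alpha)$. By the formula for the tractor connection [5, Proposition 5.1.10], the equations (1) say that $\nabla\mu\in\Omega^1(\tilde M,\tilde E)$ and $\nabla\nu\in\Omega^1(\tilde M,\tilde F^*)$. Moreover, $\nu(\mu)=\lambda=1$.

Differentiating the last relation gives $\varphi(\nabla\mu)+(\nabla\nu)(\eta)=0$. As $\varphi$ and $\eta$ vanish nowhere, there is therefore a one-form $\phi$ with values in $\operatorname{Hom}(\tilde F,\tilde E)$ such that $\phi(\eta)=\nabla\mu$ and $\varphi\circ\phi=-\nabla\nu$. Regard $\phi$ as a horizontal $\tilde{\mathfrak p}_1$-valued form. The Cartan connection $\tilde\omega-\phi$ has the same underlying structure and the same torsion as $\tilde\omega$, and it makes $\mu$ and $\nu$ parallel.

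The points of $\tilde{\mathcal G}$ at which $(\mu,\nu)$ takes the value $(\mu_0,\nu_0)$ form a principal $H$-bundle; see the proofs of [8, Theorems 4 and 17]. On this bundle $\tilde\omega-\phi$ annihilates $\mu_0$ and $\nu_0$. Hence it is $\mathfrak g$-valued, and it is the required Cartan connection.

(ii) In a local section, the diagonal blocks of (2) define a compatible connection with torsion $\kappa^a_A$ such that
$$\nabla f_o=0,\qquad\nabla u^o=-\omega^o_B\,u^B.$$
Add $\chi_j$ to the connection form $\omega^o_j$ of $\tilde F$ and, if $p=2$, add $\chi$ to the connection form $\omega^1_o$ of $\tilde E$. This preserves compatibility and the two displayed equations, and it changes the torsion to (4).

The only traces affected are $S^o_j(X^C_k)$, which changes by $p\,\chi_j(X^C_k)-\chi_k(X^C_j)$, and $R^1_o(X^1_k)$, which changes by $-q\,\chi(X^1_k)$. Both operators are invertible, so a suitable choice yields a Weyl connection. For it, (1) holds with $\alpha=-f^o$ and $\beta=0$. Thus $\lambda=1$. □

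**Proposition 5** *Let $(L,\mathfrak n)$ be $(Q,\mathfrak q_2)$ or, if $q\ge2$, $(P,\mathfrak p_1)$. Let $\omega$ be an admissible Cartan connection of type $(G,H)$ with $\kappa^a_A(Z,\cdot)=0$ for all $Z\in\mathfrak l$. Then, locally and up to a horizontal $\mathfrak n$-valued form, $\omega$ is the restriction of a Cartan connection of type $(G,L)$.*

**Proof** For $Z\in\mathfrak l$ put $\xi=\omega^{-1}(Z)$ and $\psi=\iota_\xi\kappa$. By assumption, $\psi$ is $\mathfrak h$-valued. The structure equation and the Bianchi identity give
$$\mathcal L_\xi\omega=\psi-[Z,\omega],\qquad \mathcal L_\xi\kappa+[Z,\kappa]=d\psi+\omega\wedge\psi+\psi\wedge\omega.$$
In particular,
$$(\mathcal L_\xi\kappa+[Z,\kappa])^a_A=\omega^a_B\wedge\psi^B_A+\psi^a_j\wedge\omega^j_A.\tag{5}$$
We claim that there is a function $\Upsilon(Z):\mathcal G\to\mathfrak q_2$ such that
$$\psi\equiv[\Upsilon(Z),\omega]\mod\mathfrak n.\tag{6}$$

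Assume first that $L=Q$. Since $\psi$ depends only on $Z$ modulo $\mathfrak h$, we may take $Z$ diagonal. Then $\mathcal L_\xi$ multiplies each $\omega^a_A$ by a constant. The coefficients of the left-hand side of (5) thus arise from those of the torsion by differentiation and by the action of a diagonal element of $\mathfrak{gl}(p)\oplus\mathfrak{gl}(q+1)$. So they are totally trace-free.

The right-hand side of (5) is the alternation in (F1), applied to the diagonal blocks of the image of $\psi$ under (2). Hence there is $\Upsilon\in\tilde{\mathfrak p}_1$ for which these blocks are $\Upsilon^A_b\,\omega^b_B$ and $-\omega^a_B\,\Upsilon^B_b$. From $\psi^o_B=0$ we get $\Upsilon^o_b=0$. From the zero column in (2) we get $\Upsilon^B_o=0$. Thus $\Upsilon\in\mathfrak q_2$. The diagonal blocks determine $\psi$ modulo $\mathfrak q_2$, so (6) holds.

Assume now that $L=P$. Then $\kappa^i_A$ is a combination of the forms $\omega^j_B\wedge\omega^k_C$, and it is totally trace-free as a torsion of type $(p,q)$. On the forms $\omega^j_B$, the operator $\mathcal L_\xi$ acts through the $\mathfrak p_0$-component of $Z$. So for $a=i$, the left-hand side of (5) is again a totally trace-free combination of the $\omega^j_B\wedge\omega^k_C$.

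Inserting $X^C_o$ into (5) shows that the $\mathfrak p_0$-component of $\psi(X^C_o)$ acts trivially on $\mathfrak p_{-1}$, so it vanishes. Now (F1), in type $(p,q)$, gives (6) with $\Upsilon\in\mathfrak p_1$. As $\psi^o_B=0$, we have $\Upsilon^o_j=0$, i.e., $\Upsilon\in\mathfrak q_2$. This proves the claim.

The element $\Upsilon(Z)$ is uniquely determined by (6). Hence $\Upsilon$ defines a bundle map from $\mathcal G\times_H\mathfrak l/\mathfrak h\subseteq T\tilde M$ to $\mathcal G\times_H\mathfrak q_2$. Extend it to a one-form $\hat\Upsilon$ on $\tilde M$ and replace $\omega$ by $\omega-\hat\Upsilon$. Modulo $\mathfrak q_2$, this changes $\kappa(Z,X)$ by $-[\hat\Upsilon(Z),X]-[Z,\hat\Upsilon(X)]$. By (6), the new curvature satisfies $\kappa(\mathfrak l,\mathfrak g)\subseteq\mathfrak n$.

It remains to check that $\kappa(\mathfrak l,\mathfrak l)=0$. For $L=Q$ this is clear, because $\mathfrak q/\mathfrak h$ is one-dimensional. For $L=P$, apply (3) to $Z,Z'\in\mathfrak p$ and $X\in\mathfrak p_{-1}$. Every term lies in $\mathfrak p_1$, except for $[X,\kappa(Z,Z')]\in\mathfrak p_0$. This term therefore vanishes for all $X$, so $\kappa(Z,Z')=0$. The proposition now follows from (F3). □

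## 4 The Fefferman-Type Construction on Path Geometries

In this section $p=2$ and $q=n$, so that $A\in\{1,o\}$. We write
$$h_a=X^1_a,\qquad v_a=X^o_a,\qquad e=h_o.$$
The $v_a$ span $\varphi\otimes\tilde F$, and $e,v_o$ span $\tilde E^*\otimes\eta$. These two distributions are the preimages of $V$ and $E$. We identify $e,v_j,h_j$ with the matrix units spanning $\mathfrak q_{-2}\oplus\mathfrak q_{-1}$. Their only nonzero brackets are $[v_j,e]=h_j$.

Writing out Definition 2, we see that a torsion $\tau$ is totally trace-free if and only if
$$\begin{aligned}\tau^c_1(v_a,v_b)&=t_0{}^c_{ab},&\tau^c_1(v_a,h_b)&=t_1{}^c_{ab},&\tau^c_1(h_a,h_b)&=t_2{}^c_{ab},\\ \tau^c_o(v_a,v_b)&=-t_1{}^c_{ab},&\tau^c_o(v_a,h_b)&=-t_2{}^c_{ab},&\tau^c_o(h_a,h_b)&=-t_3{}^c_{ab}\end{aligned}\tag{7}$$
for tensors $t_0,\dots,t_3$ which are trace-free and skew in their lower indices. The condition $\tau(K,\cdot)=0$ says that $t_0,t_1,t_2$ vanish whenever a lower index is $o$. It then follows that
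$$\tau^c_1(e,\cdot)=0\qquad\text{and}\qquad\tau(e,v_b)=0.\tag{8}$$

A generalized path geometry has at most two harmonic curvature components of homogeneity $\le2$; see [5, Subsections 4.2.3 and 4.4.3]. For $n\ge2$ there is the trace-free tensor $T^i_k=\kappa^i_o(e,h_k)$, of homogeneity $2$. For $n=2$ there is also $\sigma_{jk}=\kappa^o_1(v_j,v_k)$, of homogeneity $1$, which is the obstruction to involutivity of $V$.

**Lemma 6** *On the Fefferman space of a generalized path geometry, the canonical pair is nondegenerate. Moreover,*
$$\tau(K,\cdot)=0,\qquad\tau(\varphi\otimes\tilde F,\cdot)\subseteq\tilde E^*\otimes\eta,\qquad\tau^o_1(v_j,v_k)=\sigma_{jk},\qquad\tau^i_o(e,h_k)=T^i_k.$$

**Proof** Refine the grading of $\mathfrak g$ to the bigrading in which $e$, $v_j$ and $h_j$ have bidegrees $(-1,0)$, $(0,-1)$ and $(-1,-1)$. The operators $\partial$ and $\partial^*$ preserve bidegrees. Let $\kappa_1$ and $\kappa_2$ be the components of homogeneity $1$ and $2$ of the regular normal curvature.

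The component $\kappa_1$ is harmonic. So it is zero for $n\ne2$, and for $n=2$ it equals $\sigma$, which has bidegree $(-1,2)$. By (3), $\partial\kappa_2$ is the sum of a term quadratic in $\kappa_1$ and of the alternated derivative of $\kappa_1$ along $\mathfrak q_{-1}$. The quadratic term vanishes, since $\kappa_1$ takes values in $\mathbb Re$ and is annihilated by $e$. As $\wedge^3V=0$ for $n=2$, the derivative term can be nonzero only on the triples $(e,v_j,v_k)$. Thus $\partial\kappa_2$ has bidegree $(0,2)$, and all other components of $\kappa_2$ are harmonic. We conclude that in homogeneity $\le2$ the curvature has only the bidegrees $(-1,2)$, $(2,0)$ and $(0,2)$.

Let $X$ be one of $e,v_k,h_k$. The trace $R^C_D(X)$ involves only the curvature component whose bidegree is that of the matrix entry $(C,D)$ minus that of $X$. The same holds for $S^c_d(X)$ and the entry $(c,d)$. Therefore:

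- no trace has bidegree $(-1,2)$;
- bidegree $(2,0)$ occurs only for $R^1_o(e)=T^i_i=0$;
- bidegree $(0,2)$ occurs only for $S^o_j(v_k)$;
- homogeneity $\ge3$ occurs only for $R^1_o(h_k)$ and $S^o_j(h_k)$.

Hence Lemma 4 (ii) applies. The components of $\kappa^i_A(v_j,\cdot)$ have bidegrees $(-1,1)$, $(0,0)$, $(0,1)$, $(1,0)$ and $(1,1)$, so they vanish. Since also $\kappa(v_o,\cdot)=0$, the remaining assertions follow from (4). □

**Lemma 7** *Let $\omega$ be a Cartan connection of type $(G,Q)$. Assume that it is admissible and satisfies $\kappa^i_1(v_j,v_k)=0$ on an open subset of $\mathcal G$. Then over the image of this subset in $M$, the connection $\omega$ is regular and differs from a normal one by a $\mathfrak q^1$-valued form.*

**Proof** Since $\kappa(v_o,\cdot)=0$, both (7) and (8) hold for the entries $\kappa^a_A$. By assumption $t_0{}^i_{jk}=0$. Together with (8), this gives regularity. By (F2) it suffices to show that $\partial^*\kappa$ has homogeneity $\ge3$. Both properties are $Q$-invariant, so we may work on the given open subset.

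Let $Z^a_A$ be the transpose of the matrix unit $X^A_a$. Up to a constant factor,
$$(\partial^*\kappa)(X)=\sum[Z^a_A,\kappa(X,X^A_a)]-\tfrac12\sum\kappa([Z^a_A,X],X^A_a),$$
where the sums run over $(A,a)\ne(o,o)$; see [5, Lemma 3.1.11]. The second sum vanishes for $X\in\mathfrak q_{-1}$ and equals $2\kappa(e,v_j)$ for $X=h_j$. Because $R=S=0$, the first sum lies in $\mathfrak q^1$. Its entries $(1,o)$ and $(o,j)$ are $-\kappa^1_1(X,e)$ and $\kappa^i_j(X,v_i)$. So it suffices to prove that
$$\kappa(e,v_k)\in\mathfrak q^1\qquad\text{and}\qquad\kappa^i_l(v_j,v_i)=0.\tag{9}$$

By (8), $\kappa(e,v_k)\in\mathfrak h$. Put $x^i_{jk}=\kappa^i_j(e,v_k)$ and $y_k=\kappa^1_1(e,v_k)$. The entry $(i,1)$ of (3) for the triple $(e,v_j,v_k)$ reads $3\,t_1{}^i_{jk}=0$. Hence
$$\kappa^i_1(v_j,\cdot)=0\qquad\text{and}\qquad\kappa(v_j,v_k)\in\mathbb Re+\mathfrak q.$$
With these relations and (8), all derivative terms and all quadratic terms vanish in the four instances of (3) used below.

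The entry $(i,o)$ for $(e,v_j,v_k)$ and the entry $(i,1)$ for $(e,v_j,h_k)$ give
$$x^i_{jk}-x^i_{kj}=2\,t_2{}^i_{jk},\qquad x^i_{kj}=2\,t_2{}^i_{jk}+\delta^i_k\,y_j.$$
Contracting $i$ with $k$ in the second equation yields $x^i_{ij}=n\,y_j$. The matrix $\kappa(e,v_j)$ is trace-free, so $x^i_{ij}=-y_j$. Hence $y=0$. The two equations now give $6\,t_2{}^i_{jk}=0$ and $x=0$. This proves the first part of (9).

Next put $s_{jk}=t_1{}^o_{jk}$ and $r_{jk}=\kappa^1_1(v_j,v_k)$. The entry $(i,1)$ for $(v_j,v_k,h_l)$ gives
$$\kappa^i_l(v_j,v_k)=\delta^i_l\,r_{jk}+\delta^i_j\,s_{kl}-\delta^i_k\,s_{jl}.$$
The matrix $\kappa(v_j,v_k)$ is trace-free and has entry $-s_{jk}$ in position $(o,o)$. Therefore $(n+1)\,r=3s$, and
$$\kappa^i_l(v_j,v_i)=\frac{4-n^2}{n+1}\,s_{jl}.$$
This vanishes for $n=2$, and also for $n=1$ because $s$ is skew. For $n\ge3$, the entry $(i,o)$ for $(v_j,v_k,v_l)$ reads
$$\sum_{\rm cyclic}\delta^i_l\,(r+3s)_{jk}=0.$$
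It follows that $r=-3s$, and hence $s=0$. This proves (9). □

**Theorem 8** *Let $(\tilde M,\tilde E,\tilde F)$ be an almost Grassmann structure of type $(2,n+1)$, $n\ge1$.*

*(i) It is locally the Fefferman space of a generalized path geometry if and only if around every point there is a nondegenerate pair such that*

- *(a) $\tau(K,\cdot)=0$, and*
- *(b) $\tau(\varphi\otimes\tilde F,\varphi\otimes\tilde F)\subseteq\varphi\otimes\tilde F+\tilde E^*\otimes\eta$.*

*For $n\le2$, condition (b) follows from (a).*

*(ii) For a nondegenerate pair, the following are equivalent.*

- *Locally, the structure is the Fefferman space of a path geometry, and the pair is the canonical one up to a constant factor in $\eta$.*
- *$\tau(K,\cdot)=0$ and $\varphi\otimes\tilde F$ is involutive.*
- *$\tau(\varphi\otimes\tilde F,\cdot)=0$.*

**Proof** (i) Necessity follows from Lemma 6. Conversely, assume (a) and (b). By Lemma 3 we may arrange that $\lambda=1$. By Lemma 4 (i), the structure and the pair are then induced by an admissible Cartan connection of type $(G,H)$.

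By (a), Proposition 5 applies with $L=Q$. Adding a $\mathfrak q_2$-valued form does not change the entries $\kappa^a_A$. So the resulting Cartan connection of type $(G,Q)$ is admissible on an open set, where (b) says that $\kappa^i_1(v_j,v_k)=0$. By Lemma 7 it is regular, so it has an underlying generalized path geometry. By the same lemma it agrees modulo $\mathfrak q^1$ with the normal connection of that geometry. All modifications made have values in $\mathfrak h$, so they change neither the almost Grassmann structure nor the pair.

If (a) holds, then $t_0{}^i_{jk}$ is a trace-free element of $\wedge^2\mathbb R^{n*}\otimes\mathbb R^n$. For $n\le2$ the only such element is zero, and (b) follows.

(ii) By (1), the distribution $\varphi\otimes\tilde F$ is involutive if and only if $\tau(\varphi\otimes\tilde F,\varphi\otimes\tilde F)\subseteq\varphi\otimes\tilde F$. So the third condition implies the second, and the second implies (a) and (b). The proof of (i) then produces a generalized path geometry in which $V$ has the involutive preimage $\varphi\otimes\tilde F$. This gives the first condition. Finally, the first condition implies the third by [8, (26)]; for $n=1$ we have $\tau=0$. □

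The construction is normal for path geometries [8, Proposition 15]. Hence every pair as in Theorem 8 (ii) automatically lifts to a parallel tractor and a parallel cotractor.

### 4.1 The Case $n=2$

**Theorem 9** *The Fefferman-type construction on a $5$-dimensional generalized path geometry is normal if and only if $\sigma\otimes T=0$.*

**Proof** By Lemma 6, the endomorphism $\tau(v_j,\cdot)$ takes values in the span of $e$ and $v_o$. By the same lemma and (8), we have $\tau(h_k,v_o)=0$ and $\tau(h_k,e)\equiv-T^l_k\,v_l$ modulo $v_o$. Hence
$$tr(\iota_\tau\tau)(v_j,h_k)=-\sigma_{jl}\,T^l_k.$$
If the construction is normal, then $\nu_0$ defines a parallel cotractor projecting to $\varphi$. By (F4) the above expression vanishes. A nonzero two-form in dimension two is invertible, so $\sigma\otimes T=0$.

Conversely, assume that $\sigma\otimes T=0$. By continuity it suffices to prove normality on the interior of $\{\sigma=0\}$ and on $\{\sigma\ne0\}$. On the first set, this is [8, Proposition 15].

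On the second set $T=0$, so the harmonic curvature vanishes upon insertion of $E$. By Čap's characterization of correspondence spaces [2], the Cartan geometry locally descends to a normal geometry of type $(G,P)$, i.e., to a conformal structure in dimension four. Its curvature is torsion-free and is annihilated by the $X^B_o$. The two halves of its Weyl tensor are separately trace-free. Hence the contractions $\kappa^b_J(X,X^C_b)$ and $\kappa^I_B(X,X^B_d)$ vanish for all rows $I$ and all columns $J$. Every entry of the Kostant codifferential of the extended curvature is a linear combination of these contractions, so the extended connection is normal. □

**Remark 10** Non-normal examples exist. Start with a $5$-dimensional path geometry with $T\ne0$, and slightly perturb the flag $E\subseteq\mathcal H=E\oplus V$. The kernel of the Levi bracket on $\wedge^2\mathcal H$ determines a new complement $V$, and $T$ remains nonzero. If $\sigma$ vanishes identically, then $\mathcal H$ is locally equivalent to the tautological distribution of a projectivized tangent bundle. A generic perturbation is not, because rank-three distributions in dimension five depend on six functions while diffeomorphisms depend on five.

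## 5 The Fefferman-Type Construction on Almost Grassmann Structures

**Theorem 11** *Let $p,q\ge2$. An almost Grassmann structure of type $(p,q+1)$ is locally the Fefferman space of an almost Grassmann structure of type $(p,q)$ if and only if around every point there is a nondegenerate pair with*
$$\tau(\tilde E^*\otimes\eta,\cdot)=0.$$

**Proof** Let $\omega$ be a normal Cartan connection of type $(G,P)$. Then $\kappa(X^B_o,\cdot)=0$, and $\kappa^i_A$ is totally trace-free in type $(p,q)$. So the only traces in Definition 2 which can be nonzero are the $S^o_j(X^C_k)$. By Lemma 4 (ii), the canonical pair is nondegenerate. Formula (4) holds with $\chi=0$, and it shows that $\tau(X^B_o,\cdot)=0$. The $X^B_o$ span $\tilde E^*\otimes\eta$, so the condition is necessary.

Conversely, assume that such a pair is given. Since $K$ lies in $\tilde E^*\otimes\eta$, Lemmas 3 and 4 (i) provide an admissible Cartan connection of type $(G,H)$. Proposition 5 applies with $L=P$ and yields a Cartan connection of type $(G,P)$.

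Adding a $\mathfrak p_1$-valued form does not change the entries $\kappa^i_A$. Hence the torsion of the new connection is totally trace-free on an open subset of its bundle. By equivariance, this holds over an open subset of its base. By (F2), the connection agrees there with a normal one modulo $\mathfrak p_1$. As $\mathfrak p_1\subseteq\mathfrak h$, this normal connection induces the given structure. □

**Remark 12** Exchanging the roles of $\tilde E^*$ and $\tilde F$ shows that Theorem 8 (ii) is the missing case $q=1$ of Theorem 11. A structure of type $(p,2)$ which has a nondegenerate pair with $\tau(\tilde E^*\otimes\eta,\cdot)=0$ arises from a path geometry of dimension $2p-1$. So this torsion condition characterizes a class of Fefferman spaces in every type.

## 6 The Failure of the Holonomy Characterization

**Theorem 13** *Let $n\ge2$. Locally, the Fefferman space of any $(2n+1)$-dimensional path geometry is the member $\epsilon=0$ of a smooth family of almost Grassmann structures, $\epsilon\in\mathbb R$, with the following properties.*

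*(i) Every member has a parallel tractor $\mu$ and a parallel cotractor $\nu$ with $\nu(\mu)=1$. Their projections $\eta$ and $\varphi$ vanish nowhere, and $\varphi\otimes\tilde F$ is involutive.*

*(ii) For $\epsilon\ne0$, no nonempty open subset is isomorphic to an open subset of the Fefferman space of a path geometry.*

**Proof** In this proof $a,b,c$ range over $1,\dots,n+1$, and $\partial_a=\partial/\partial y^a$. Locally the paths are the geodesics of a spray
$$y^a\frac{\partial}{\partial x^a}-2g^a(x,y)\,\partial_a,$$
where $g^a$ is homogeneous of degree two in $y\ne0$. Subtracting $\frac1{n+2}(\partial_bg^b)\,y^a$ from $g^a$ does not change the paths. So we may assume that $\partial_ag^a=0$.

Define $D^a_b$ by $D^3_1=-y^1y^2$ and $D^3_2=(y^1)^2$, with all other components zero. Then $D$ is quadratic in $y$ and satisfies
$$y^bD^a_b=0,\qquad D^a_a=0,\qquad\partial_aD^a_b=0.$$
Put
$$N^a_b=\partial_bg^a+\epsilon D^a_b,\qquad\theta^a=dx^a,\qquad\pi^a=dy^a+N^a_b\,dx^b,$$
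and let $(h_a,v_a)$ be the frame dual to $(\theta^a,\pi^a)$. We define an almost Grassmann structure on trivial bundles, with unimodular frames $(u^1,u^o)$ and $(f_a)$, by $u^1\otimes f_a=h_a$ and $u^o\otimes f_a=v_a$.

Consider the connection
$$\nabla f_b=\Gamma^a_{bc}\,\theta^c f_a,\qquad\Gamma^a_{bc}=\tfrac13\big(2\,\partial_bN^a_c+\partial_cN^a_b\big),\qquad\nabla u^o=0,\qquad\nabla u^1=-\chi\,u^o,$$
where $\chi$ is a combination of the $\theta^a$. It is compatible with the structure, because $\Gamma^a_{ac}=0$. Its torsion is
$$\tau^a_1=\Gamma^a_{bc}\,\theta^c\wedge\theta^b,\qquad\tau^a_o=d\pi^a+\Gamma^a_{bc}\,\theta^c\wedge\pi^b+\theta^a\wedge\chi.$$
Modulo products of the $\theta$'s, we have $d\pi^a\equiv\partial_bN^a_c\,\pi^b\wedge\theta^c$. So the torsion has the form (7) with
$$t_0=t_1=0,\qquad t_2{}^a_{bc}=-\tfrac13\big(\partial_bN^a_c-\partial_cN^a_b\big).$$
The only possibly nonzero components of $t_2$ are
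$$t_2{}^3_{12}=-t_2{}^3_{21}=-\epsilon\,y^1.$$
Thus $t_2$ is trace-free. The term $\theta^a\wedge\chi$ changes the trace of $t_3$ by a nonzero multiple of $\chi$, so we can choose $\chi$ to make $t_3$ trace-free. Then $\nabla$ is a Weyl connection.

By homogeneity, $y^b\partial_bD^a_c=2D^a_c$. Differentiating $y^bD^a_b=0$ gives $y^b\partial_cD^a_b=-D^a_c$. Together with the homogeneity of $g^a$, these relations yield $\Gamma^a_{bc}\,y^b=N^a_c$. Hence
$$\varphi=u^o\qquad\text{and}\qquad\eta=-y^af_a$$
satisfy $\nabla\varphi=0$ and $\nabla\eta=-\pi^af_a$. So they form a nondegenerate pair with $\lambda=1$. The distribution $\varphi\otimes\tilde F$ is spanned by the $\partial_a$ and is involutive.

With respect to the subbundle $\varphi\otimes\tilde F$, the endomorphisms $\tau(v_a,\cdot)$ are strictly block triangular. The endomorphisms $\tau(h_a,\cdot)$ are block triangular with diagonal blocks $\pm t_2(f_a,\cdot)$. Each such block maps into $\mathbb Rf_3$ and annihilates $f_3$, so any product of two of them is zero. Therefore $tr(\iota_\tau\tau)=0$. By (F4), $\eta$ and $\varphi$ lift to parallel tractors, and $\nu(\mu)=\lambda=1$. This proves (i).

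For $\epsilon=0$ we have $\tau(\varphi\otimes\tilde F,\cdot)=0$. By Theorem 8, the structure is locally the Fefferman space of a path geometry on the leaf space of $K=-y^a\partial_a$. The distribution $\tilde E^*\otimes\eta$ is spanned by $K$ and the spray $y^ah_a$, so this is the given path geometry.

Let $\epsilon\ne0$ and consider a point with $y^1\ne0$. For $\varphi'=s\,u^1+s'u^o$ we obtain from (7) that
$$\tau^3_1(\varphi'\otimes f_1,h_2)=-\epsilon\,y^1s,\qquad\tau^3_o(v_1,h_2)=\epsilon\,y^1.$$
If $\tau(\varphi'\otimes\tilde F,\cdot)=0$, the first equation gives $s=0$ and the second then gives $s'=0$. On the Fefferman space of a path geometry, however, a nonzero $\varphi'$ with this property exists at every point, by Theorem 8 (ii). The set $\{y^1\ne0\}$ is dense, so (ii) follows. □

**Corollary 14** *For $n\ge3$, there are almost Grassmann structures of type $(2,n+1)$ with the following properties. They have a parallel tractor and a parallel cotractor with $\nu(\mu)=1$ and nowhere vanishing projections, they satisfy $\tau(K,\cdot)=0$, and they are nowhere Fefferman spaces of path geometries.*

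**Proof** Take a structure of type $(2,n)$ from the proof of Theorem 13 with $\epsilon\ne0$, and form its Fefferman space as in Sect. 5. The base satisfies $tr(\iota_\tau\tau)=0$, so the construction is normal by [8, Proposition 24]. Hence $\mu_0$ and $\nu_0$ define parallel tractors. We have $\tau(K,\cdot)=0$ by Theorem 11.

By (4), the components $\tau^i_A$ are the pullback of the torsion of the base. So on a dense subset no nonzero $\varphi'$ satisfies $\tau(\varphi'\otimes\tilde F,\cdot)=0$. The conclusion follows from Theorem 8 (ii). □

**Remark 15** For $\epsilon=0$, the proof of Theorem 13 gives a description of the Fefferman space by a spray, in the spirit of [6]. The simplest counterexample arises from the flat path geometry with $n=2$. It is defined on $\mathbb R^3\times(\mathbb R^3\setminus\{0\})$ by the coframe
$$\theta^a=dx^a,\qquad\pi^1=dy^1,\qquad\pi^2=dy^2,\qquad\pi^3=dy^3+y^1\,(y^1dx^2-y^2dx^1).$$

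By Theorem 13 (i), the tractor holonomy algebra of every member of the family is contained in $\mathfrak{sl}(n+2,\mathbb R)$. If equality holds for $\epsilon=0$, then by the Ambrose–Singer theorem and continuity it holds for all small $\epsilon$. In that case even the exact holonomy algebra does not distinguish the Fefferman space from its deformations.

## References

1. An, D., Nurowski, P.: Twistor space for rolling bodies. Comm. Math. Phys. **326**, 393–414 (2014)
2. Čap, A.: Correspondence spaces and twistor spaces for parabolic geometries. J. Reine Angew. Math. **582**, 143–172 (2005)
3. Čap, A., Gover, A.R.: A holonomy characterisation of Fefferman spaces. Ann. Global Anal. Geom. **38**, 399–412 (2010)
4. Čap, A., Guo, Z.: Weyl structures for path geometries. arXiv:2604.12846 (2026)
5. Čap, A., Slovák, J.: Parabolic Geometries I: Background and General Theory. Mathematical Surveys and Monographs, vol. 154. American Mathematical Society (2009)
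6. Crampin, M., Saunders, D.J.: Path geometries and almost Grassmann structures. Adv. Stud. Pure Math. **48**, 225–261 (2007)
7. Guo, Z.: Parallel (co-)tractors and the geometry of first BGG solutions on almost Grassmannian structures. arXiv:2507.17605 (2025)
8. Guo, Z.: Two Fefferman-type constructions involving almost Grassmann structures and path geometries. arXiv:2509.04878 (2025). Numbering refers to the version accepted in September 2026
9. Hammerl, M., Sagerschnig, K., Šilhan, J., Taghavi-Chabert, A., Žádník, V.: A projective-to-conformal Fefferman-type construction. SIGMA **13**, 081 (2017)
10. Leitner, F.: A remark on conformal $SU(p,q)$-holonomy. arXiv:math/0604393 (2006)
11. Taghavi-Chabert, A.: Perturbations of Fefferman spaces over almost CR manifolds. arXiv:2309.16986 (2023)
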